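\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\ks}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}

\begin{document}

\title[Irreducibility]{Irreducibility of Equisingular Families of Curves:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001 Keilen (cf.~\cite{Kei03}) showed that a non-empty family of irreducible curves in a linear system $|D|$, with singular points of prescribed types $\ks_1,\ldots,\ks_r$, is irreducible as soon as
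\[
\sum_{i=1}^r\deg\big(X(\ks_i)\big)^2<\gamma\cdot(D-K_\Sigma)^2 .
\]
His theorems concern surfaces $\Sigma$ with Picard number one, general products of curves, and ruled surfaces with invariant $e\le0$. We derive all three from one short argument, which moves the singular points into general position one after another. The constants $\gamma$ come out at least as large as the original ones, the families are also shown to be smooth, and in the case of Picard number one a hypothesis on the surface is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V^{irr}=V^{irr}_{|D|}(\ks_1,\ldots,\ks_r)$ be the family of those irreducible curves in a linear system $|D|$ on a surface $\Sigma$ which have exactly $r$ singular points, of types $\ks_1,\ldots,\ks_r$. For nodal plane curves this family is irreducible or empty (cf.~\cite{Har86}), but in general it may have several components. Numerical criteria which exclude this in the plane can be found in \cite{GLS00}. For three classes of surfaces Keilen \cite{Kei03} obtained a criterion of the form
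\begin{equation}\label{eq:main}
\sum_{i=1}^r\deg\big(X(\ks_i)\big)^2<\gamma\cdot(D-K_\Sigma)^2 .
\end{equation}

The task is to find in every component of $V^{irr}$ a curve $C$ whose singularity scheme $X(C)$ imposes independent conditions on $|D|$. Keilen treats all singular points at once. He therefore has to measure by how much the conditions fail to be independent, which he does with a chain of unstable bundles, auxiliary curves and residual schemes. The later refinement \cite{Kei05a} builds on the same lemmata.

We treat the points in turn. Suppose that the first $k-1$ singular points are already in general position, and that the $k$-th cannot move freely while they stay fixed. Then Bogomolov's Theorem yields a single curve $\Delta$ which, by \eqref{eq:main}, has to pass through many singular points of $C$. But $\Delta$ contains few of the first $k-1$ points, since these are general, and few of the last $r-k$, by B\'ezout's Theorem. No estimate for a non-zero $h^1$ is needed, nor one for the dimension of $|\Delta|$.

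The rest of this section recalls the standard facts which we use. Section~\ref{sec:results} states the results and reduces them to a criterion which is proved in Section~\ref{sec:criterion}. The three lemmata needed for it make up Section~\ref{sec:details}.

\subsection{General Assumptions and Notations}

We work on a smooth projective surface $\Sigma$ over $\C$. A \emph{curve} is a non-zero effective divisor, and irreducible curves are understood to be reduced. We write $c(\Delta)$ for the number of connected components of a curve $\Delta$, $(C.\Delta)_z$ for a local intersection number, and $\equiv$ for numerical equivalence. We fix a divisor $D$ and topological or analytical singularity types $\ks_1,\ldots,\ks_r$, repetitions being allowed, and we abbreviate
\[
N=D-K_\Sigma,\qquad d_i=\deg\big(X(\ks_i)\big),\qquad Q=\sum_{i=1}^r d_i^2 .
\]
A zero-dimensional scheme $Y\subset\Sigma$ with ideal sheaf $\kj_Y$ is \emph{special} if $h^1\big(\kj_Y(D)\big)>0$. If $Y$ is not special, then $\dim|\kj_Y(D)|=\dim|D|-\deg(Y)$.

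We use two general theorems. By Kawamata--Viehweg vanishing, $h^1\big(\ko_\Sigma(D)\big)=0$ if $N$ is big and nef. By Bogomolov's Theorem (cf.~\cite{Bog79}, or \cite{Laz97} Theorem~4.2), a rank-two bundle $E$ on $\Sigma$ with $c_1(E)^2>4c_2(E)$ sits in an exact sequence
\begin{equation}\label{eq:bog}
0\to\ko_\Sigma(A)\to E\to\kj_T\big(c_1(E)-A\big)\to0,
\end{equation}
where $T$ is a finite scheme and $\big(2A-c_1(E)\big).H>0$ for every ample $H$.

\subsection{Singularity Schemes}

Let $z$ be a singular point of type $\ks$ on a reduced curve $C$, let $f\in\C\{x,y\}$ be a local equation, and let $\m=(x,y)$. Following \cite{GLS00} Section~1 (see also \cite{Wah74,Los98}), one attaches to it zero-dimensional schemes
\[
X^*(C,z)\subseteq X^*_{fix}(C,z)\subseteq X(C,z)\subset C
\]
with ideals $I^*\supseteq I^*_{fix}\supseteq I$. Their degrees depend only on $\ks$.

The ideal $I^*$ consists of those $g$ for which the first order deformation $f+\varepsilon g$ is equisingular (respectively analytically trivial). For $I^*_{fix}$ one requires this along the trivial section, so that the singular point stays at $z$. The colengths of these ideals are $\tau^*(\ks)$ and $\tau^*(\ks)+2$, where $\tau^*$ stands for $\tau^{es}$ (respectively the Tjurina number), and
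\begin{equation}\label{eq:partials}
(f,f_x,f_y)\subseteq I^*,\qquad (f)+\m\cdot(f_x,f_y)\subseteq I^*_{fix}.
\end{equation}

The \emph{essential points} of $f$ are $z$ and those infinitely near points on the strict transforms of $C$ at which the reduced total transform is not a node. For a topological type, $I=I^s(f)$ consists of the germs whose total transform has, at every essential point, at least the multiplicity of the total transform of $f$. If $m_q$ denotes the multiplicity of the strict transform of $C$ at $q$, then
\begin{equation}\label{eq:degXs}
\dim_\C\C\{x,y\}/I^s(f)=\sum_{q\text{ essential}}\frac{m_q(m_q+1)}2 .
\end{equation}
For an analytical type, $I$ is the ideal $I^a(f)$ of \cite{GLS00}. It is part of its definition that a general element of $I^a(f)$ has type $\ks$.

We set $\deg\big(X(\ks)\big)=\deg\big(X(C,z)\big)$, and we write $X^*(C)$ and $X(C)$ for the unions over all singular points of $C$.

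\subsection{Equisingular Families}\label{subsec:families}

Every irreducible component of $V^{irr}$ has at least the \emph{expected dimension} $\dim|D|-\sum_i\tau^*(\ks_i)$. If $X^*(C)$ is not special, then $V^{irr}$ is \emph{T-smooth} at $C$, that is, smooth of the expected dimension (cf.~\cite{GL96}, \cite{Los98} Proposition~2.1).

Let $U\subseteq V^{irr}$ be a non-empty irreducible open subset. The tuples $(C,z_1,\ldots,z_r)$, where $C\in U$ and the singular points of $C$ are numbered so that $z_i$ has type $\ks_i$, form a finite unramified covering of $U$. By a \emph{marking} of $U$ we mean an irreducible component $W$ of this covering, with its reduced structure. Thus
\begin{equation}\label{eq:dimW}
\dim W\ge\dim|D|-\sum_{i=1}^r\tau^*(\ks_i).
\end{equation}

\subsection{Fibrations}

For $0\le k\le r$ let $\Phi_k:W\to\Sigma^k$ be the projection to $(z_1,\ldots,z_k)$, and for a curve $C\in V^{irr}$ with numbered singular points set
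\[
Y_k(C)=\bigcup_{i\le k}X^*_{fix}(C,z_i)\;\cup\;\bigcup_{i>k}X^*(C,z_i).
\]
This scheme has degree $2k+\sum_i\tau^*(\ks_i)$. By the definition of $I^*$ and $I^*_{fix}$, every tangent vector at $C$ to the fibre of $\Phi_k$ is given by a section of $\kj_{Y_k(C)}(D)$. So the local dimension of the fibre satisfies
\begin{equation}\label{eq:fibre}
\dim_C\Phi_k^{-1}(z_1,\ldots,z_k)\le\dim\big|\kj_{Y_k(C)}(D)\big| .
\end{equation}

The schemes $X(C,z)$ of all germs of type $\ks$ on $\Sigma$ are parametrised by an irreducible variety $\Hilb(\ks)$, and they vary flatly in families of constant type over a reduced base (cf.~\cite{GLS00} Section~1, \cite{Los98} Chapter~2). Its dimension is $\deg\big(X(\ks)\big)-\tau^*(\ks)$: the point $z$ has two parameters, and in a high jet space at $z$ the germs of type $\ks$ have codimension $\tau^*(\ks)+2$, while those with a given scheme have codimension $\deg\big(X(\ks)\big)$.

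Let $B\subseteq\prod_i\Hilb(\ks_i)$ be the open set of tuples with disjoint supports, each of which we also regard as a subscheme of $\Sigma$. Then $B$ is irreducible, we have a morphism
\[
\Psi:W\to B,\qquad (C,z_1,\ldots,z_r)\mapsto\big(X(C,z_1),\ldots,X(C,z_r)\big),
\]
and \eqref{eq:dimW} can be rewritten as
\begin{equation}\label{eq:dimB}
\dim W-\dim B\ge\dim|D|-\sum_{i=1}^r d_i .
\end{equation}

\section{The Main Results}\label{sec:results}

Each of the three theorems below is followed by the verification that it contains its counterpart in \cite{Kei03}.

\subsection{Surfaces with Picard Number One}

\begin{theorem}\label{thm:pic}
Let $\NS(\Sigma)=L\cdot\Z$ with $L$ ample, let $D-K_\Sigma$ be big and nef, and let $D+K_\Sigma$ be nef. Assume that for some $0<\beta\le\frac14$
\[
\sum_{i=1}^r\deg\big(X(\ks_i)\big)<\beta\cdot(D-K_\Sigma)^2,
\]
and that \eqref{eq:main} holds with
\[
\gamma=\frac{\big(1+\sqrt{1-4\beta}\big)^2}{\theta},
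\qquad
\theta=\frac{4+\max\{0,2K_\Sigma.L\}+4L^2}{L^2}.
\]
Then $V^{irr}$, if non-empty, is irreducible and T-smooth.
\end{theorem}

Theorem~2.1 of \cite{Kei03} assumes in addition that $h^1$ vanishes for all effective divisors, and it has $4\chi(\ko_\Sigma)+6L^2$ in place of $4+4L^2$. It therefore follows from Theorem~\ref{thm:pic} once we know that $2\chi(\ko_\Sigma)+L^2\ge2$. If $K_\Sigma\not\equiv0$, then $\Sigma$ is $\PP^2$ or of general type, so $\chi(\ko_\Sigma)\ge1$. If $K_\Sigma\equiv0$, then $\chi(\ko_\Sigma)\ge0$, and $L^2$ is even by Riemann--Roch. For the bounds on $\chi(\ko_\Sigma)$ see \cite{Bea96} Theorem~X.4.

\begin{remark}
As in \cite{Kei03} Remark~2.2, the choice $\beta=12\theta/(3\theta+4)^2$ gives $\gamma=3\beta$. Since $d_i\ge3$, only \eqref{eq:main} then remains to be checked. In the plane this yields $\gamma=\frac{18}{49}$ instead of $\frac{90}{289}$. On a very general surface of large degree $n$ in $\PP^3$ it yields $\gamma\sim2/n$ instead of $\gamma\sim6/n^2$.
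\end{remark}

\subsection{Products of Curves}

On $C_1\times C_2$ we write $C_1$ and $C_2$ also for the classes of the two kinds of fibres.

\begin{theorem}\label{thm:prod}
Let $\Sigma=C_1\times C_2$ for smooth projective curves of genera $g_1\ge g_2\ge0$, with $\NS(\Sigma)=C_1\Z\oplus C_2\Z$. Let $D\equiv aC_1+bC_2$, where $a>|2g_2-2|$ and $b>|2g_1-2|$. Assume that \eqref{eq:main} holds with
\[
\frac1\gamma=\max\Big\{8+4g_1+4g_2,\;2g_1\alpha,\;\frac{2g_2}\alpha\Big\},
\qquad
\alpha=\frac{a-2g_2+2}{b-2g_1+2}.
\]
Then $V^{irr}$, if non-empty, is irreducible and T-smooth.
\end{theorem}

The values of $1/\gamma$ in \cite{Kei03} Section~2.2 are as follows, and none is smaller than ours.
\[
\begin{array}{c|c}
(g_1,g_2)&1/\gamma\\\hline
(0,0)&24\\
(1,0)&\max\{32,2\alpha\}\\
(1,1)&\max\{32,2\alpha,2/\alpha\}\\
g_1\ge2&\max\{24+16g_1+16g_2,\,4g_1\alpha,\,4g_2/\alpha\}
\end{array}
\]

\subsection{Geometrically Ruled Surfaces}

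In the notation of \cite{Har77} V.2, $F$ is a fibre of the ruling and $C_0$ is a section with $C_0^2=-e$.

\begin{theorem}\label{thm:ruled}
Let $\Sigma$ be geometrically ruled over a curve of genus $g$, with invariant $e\le0$. Let $D\equiv aC_0+bF$, where $a\ge2$, $b>2g-2+\frac{ae}2$, and $b\ge2$ if $g=0$. Assume that \eqref{eq:main} holds with
\[
\frac1\gamma=\max\{8+4g,\;2g\alpha\},
\qquad
\alpha=\frac{a+2}{b+2-2g-\frac{ae}2}.
\]
Then $V^{irr}$, if non-empty, is irreducible and T-smooth.
\end{theorem}

In the table of \cite{Kei03} Section~2.3, $1/\gamma$ is $24$ for $g=0$, at least $\max\{24,2\alpha\}$ for $g=1$, and at least $\max\{18+16g,4g\alpha\}$ for $g\ge2$. So that result is covered too.

\subsection{The Proofs}

In all three cases we shall be in the following situation:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{every curve on $\Sigma$ is nef,\quad $N$ is big and nef,}\\
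\text{$D+K_\Sigma$ is nef,\quad and\quad $4\textstyle\sum_i d_i<N^2$.}
\end{gathered}
\end{equation}
For a curve $\Delta$ we set
\[
w(\Delta)=\Delta^2+c(\Delta)+\tfrac12\max\{0,K_\Sigma.\Delta\},
\]
and we call $\Delta$ \emph{critical} if
\begin{enumerate}
\item[(C1)] $(N-2\Delta).H>0$ for every ample $H$,
\item[(C2)] $\Delta.(K_\Sigma+\Delta)\ge0$,
\item[(C3)] $\Delta.(N-\Delta)\le\sum_i d_i$, and
\item[(C4)] $\Delta.(N-\Delta)\le\sqrt{w(\Delta)\cdot Q}$.
\end{enumerate}
By Theorem~\ref{thm:criterion} it is enough to check \eqref{eq:star} and to show that a critical curve would force $Q\ge\gamma N^2$, contrary to \eqref{eq:main}.

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
Every curve $\Delta$ is numerically a positive integral multiple of $L$. Hence \eqref{eq:star} holds, $c(\Delta)=1$, and $w(\Delta)\le\frac\theta4\Delta^2$. Let $\Delta\equiv tN$ be critical. Then $t<\frac12$ by (C1) and $t(1-t)<\beta$ by (C3), so that $2(1-t)>1+\sqrt{1-4\beta}$. Squaring (C4) gives
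\[
(1-t)^2\cdot\Delta^2\cdot N^2\le\tfrac\theta4\cdot\Delta^2\cdot Q,
\]
and thus $Q>\gamma N^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:prod} and~\ref{thm:ruled}]
On a product let $F_i=C_i$. On a ruled surface let $F_1=C_0+\frac e2F$, $F_2=F$, $g_1=g$ and $g_2=0$. The two formulas for $\gamma$ then agree, and
\[
F_1^2=F_2^2=0,\qquad F_1.F_2=1,\qquad K_\Sigma.F_i=2g_i-2 .
\]
Every curve has a class $uF_1+vF_2$ in which $u$ and $2v$ are non-negative integers, and $v$ is an integer if $u=0$ (cf.~\cite{Har77} V.2.20 and V.2.21 in the ruled case). In particular, all curves are nef. By the assumptions on $a$ and $b$, the coefficients of $D+K_\Sigma$ are non-negative, and $N\equiv\kappa_1F_1+\kappa_2F_2$ with $\kappa_1,\kappa_2>0$ and $\alpha=\kappa_1/\kappa_2$. Since $\sum_id_i\le Q<\frac18N^2$, we have \eqref{eq:star}.

Let $\Delta\equiv uF_1+vF_2$ be critical. If $uv>0$, then $\Delta$ is ample, hence connected, and $\Delta^2=2uv\ge\max\{1,u,v\}$. Therefore
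\[
w(\Delta)\le\Delta^2+1+g_1u+g_2v\le(2+g_1+g_2)\cdot\Delta^2 .
\]
By (C1) and the Hodge Index Theorem, $\Delta.(N-\Delta)\ge\frac12N.\Delta\ge\frac12\sqrt{N^2\cdot\Delta^2}$. So (C4) gives $N^2\le(8+4g_1+4g_2)\cdot Q$.

If $v=0$, then $g_1\ge1$ by (C2), and $c(\Delta)\le u$, whence $w(\Delta)\le g_1u\le g_1u^2$. As $\Delta.(N-\Delta)=\kappa_2u$, (C4) gives $N^2=2\alpha\kappa_2^2\le2g_1\alpha\cdot Q$. If $u=0$, we get $N^2\le\frac{2g_2}\alpha\cdot Q$ in the same way. In every case $Q\ge\gamma N^2$.
\end{proof}

\subsection{Some Remarks}

Several ingredients of the next two sections are borrowed. Lemma~\ref{lem:reider} is Reider's method \cite{Rei88}, and it is also the first round of the recursion in \cite{Kei03} Lemma~4.1. Playing it off against B\'ezout's Theorem is the approach to T-smoothness of \cite{CS97,GLS97,Kei05b}, and the case $k=0$ of Step~1 below is their argument. Lemma~\ref{lem:local}\,(a) is a version of \cite{Shu97} Lemma~4.1 which keeps track of the multiplicity. Lemma~\ref{lem:general} is the classical, elementary case of the estimates in \cite{EL93,Xu94}.

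The plan of reaching $X(C)$ by way of $X^*_{fix}$ and of singular points in general position is that of \cite{GLS00} and of \cite{Kei05a}, which is the closest earlier work. Single nodes are moved off given curves in \cite{GLS98} (see also \cite{Kei03} Section~2.5). The dimension count in Step~4 follows \cite{Kei03} Theorem~3.1.

What we add is the induction over the schemes $Y_k(C)$, in which the generality of the points already treated provides the vanishing for the next one. It replaces the recursion, the bound for $h^1$, the bounds for $\dim|\Delta|$ and the codimension estimate of \cite{Kei03} Section~4. Lemma~\ref{lem:local}\,(b) serves only to gain a factor $2$ in the constants. We make no claim on the variant of \eqref{eq:main} in \cite{Kei05a}, where $\tau^*(\ks_i)+2$ takes the place of $d_i$, or on the better constant which \cite{GLS00} obtains in the plane.

\section{Without Critical Curves $V^{irr}$ is Irreducible}\label{sec:criterion}

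We say that finitely many distinct points of $\Sigma$ are \emph{in general position} if every curve $\Delta$ contains at most $\Delta^2+c(\Delta)$ of them.

\begin{theorem}\label{thm:criterion}
Assume that \eqref{eq:star} holds and that there is no critical curve. Then $V^{irr}$, if non-empty, is irreducible and T-smooth.
\end{theorem}

\begin{proof}
Whenever $C\in V^{irr}$ and $Y\subseteq X(C)$ is special, Lemma~\ref{lem:reider} provides a curve $\Delta$ which does not contain $C$ and satisfies (C1) as well as
\begin{equation}\label{eq:squeeze}
\Delta.(N-\Delta)\le\sum_{i=1}^r n_i\le\sum_{i=1}^r(C.\Delta)_{z_i}\le D.\Delta ,
\end{equation}
where $n_i\le d_i$ is the degree of $Y\cap\Delta$ at $z_i$. The outer terms differ by $\Delta.(K_\Sigma+\Delta)$, so (C2) and (C3) hold too. To prove that $Y$ is not special, it thus suffices to derive (C4) for such a curve $\Delta$.

\step{1}{Let $C\in V^{irr}$ and $0\le k\le r$. If the points $z_i$ with $i<k$ are in general position, then $Y_k(C)$ is not special.}
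Otherwise take $\Delta$ as above for $Y=Y_k(C)$, and let $\nu_i$ be its multiplicity at $z_i$. By Lemma~\ref{lem:local}\,(a) we have $\nu_i\le(C.\Delta)_{z_i}-n_i$, except that $1$ must be added on the right if $i\le k$ and $z_i\in\Delta$. There are at most $\Delta^2+c(\Delta)+1$ such indices. Summing up and using \eqref{eq:squeeze}, we find
\[
\sum_{i=1}^r\nu_i\le\Delta.(K_\Sigma+\Delta)+\Delta^2+c(\Delta)+1\le2w(\Delta).
\]
Now Lemma~\ref{lem:local}\,(b) and the Cauchy--Schwarz inequality give (C4):
\[
\Delta.(N-\Delta)\le\sum_{i=1}^r n_i\le\sum_{i=1}^r\sqrt{\nu_i/2}\cdot d_i\le\sqrt{w(\Delta)\cdot Q}.
\]

For $k=0$ the hypothesis of Step~1 is void and $Y_0(C)=X^*(C)$, so $V^{irr}$ is T-smooth by Subsection~\ref{subsec:families}. From now on $W$ is a marking of a non-empty irreducible open subset $U\subseteq V^{irr}$.

\step{2}{For $0\le k\le r$ there is a member of $W$ whose points $z_1,\ldots,z_k$ are in general position.}
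This is clear for $k=0$. Let $k\ge1$, and let $C$ be a member as required for $k-1$. By Step~1 and \eqref{eq:fibre}, the fibre of $\Phi_k$ has dimension at most $\dim|D|-\sum_i\tau^*(\ks_i)-2k$ at $C$. By \eqref{eq:dimW} this is at most $\dim W-2k$, so $\Phi_k$ is dominant. An irreducible complex variety is not a countable union of proper closed subsets, so the claim for $k$ follows from Lemma~\ref{lem:general}.

\step{3}{There is a member $C$ of $W$ for which $X(C)$ is not special.}
By Step~2 we may choose $C$ with all its singular points in general position. If $X(C)$ is special, take $\Delta$ as above for $Y=X(C)$. It contains at most $\Delta^2+c(\Delta)\le w(\Delta)$ of the points $z_i$, and again we obtain (C4):
\[
\Delta.(N-\Delta)\le\sum_{z_i\in\Delta}d_i\le\sqrt{w(\Delta)\cdot Q}.
\]

\step{4}{$V^{irr}$ has only one irreducible component.}
Let $\ell=\dim|D|-\sum_id_i$. The fibre of $\Psi$ over $X\in B$ injects into $U\cap|\kj_X(D)|$, and $\dim|\kj_X(D)|=\ell$ if $X$ is not special. On the other hand, by \eqref{eq:dimB} every non-empty fibre has dimension at least
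\[
\dim W-\dim\overline{\Psi(W)}\;\ge\;\dim W-\dim B\;\ge\;\ell .
\]
Applied to the fibre through the curve of Step~3, this shows that $\Psi$ is dominant. By Step~3 and semicontinuity, a general $X\in B$ is not special. So for general $X$ the locally closed set $U\cap|\kj_X(D)|$ has dimension $\ell$, and hence is open and dense in the projective space $|\kj_X(D)|$.

As $B$ is irreducible and does not depend on $U$, any two non-empty irreducible open subsets of $V^{irr}$ meet. Therefore $V^{irr}$ is irreducible.
\end{proof}

\section{The Technical Details}\label{sec:details}

The first lemma produces the curve $\Delta$.

\begin{lemma}\label{lem:reider}
Let $N$ be big and nef, let $D+K_\Sigma$ be nef, and let $Y$ be a special scheme with $4\deg(Y)<N^2$. Then there is a curve $\Delta$ which contains no member of $|D|$ and satisfies \textup{(C1)} and $\Delta.(N-\Delta)\le\deg(Y\cap\Delta)$.
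\end{lemma}

\begin{proof}
Let $Z\subseteq Y$ be a minimal special subscheme. It is non-empty by Kawamata--Viehweg vanishing. Since $\Ext^1\big(\kj_Z(N),\ko_\Sigma\big)$ is Serre dual to $H^1\big(\kj_Z(D)\big)$, there is a non-split extension
\[
0\to\ko_\Sigma\to E\to\kj_Z(N)\to0 .
\]
The bundle $E^{\vee\vee}$ is then an extension of $\kj_{Z'}(N)$ by $\ko_\Sigma$ for some $Z'\subseteq Z$. It does not split either, because a retraction onto $\ko_\Sigma$ would restrict to $E$. So $Z'$ is special, whence $Z'=Z$, and $E=E^{\vee\vee}$ is locally free.

We have $c_1(E)=N$ and $c_2(E)=\deg(Z)<\frac14N^2$, so there is a sequence \eqref{eq:bog}. For ample $H$ we get $2A.H>N.H\ge0$, so $\ko_\Sigma(A)$ has no non-zero map to $\ko_\Sigma$. Hence the composition $\ko_\Sigma(A)\to E\to\kj_Z(N)$ is non-zero, and it defines a curve $\Delta\in|N-A|$ containing $Z$. As $N-2\Delta\equiv2A-N$, (C1) holds. Computing $c_2(E)$ from \eqref{eq:bog}, we get
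\[
\deg(Y\cap\Delta)\ge\deg(Z)=A.\Delta+\deg(T)\ge\Delta.(N-\Delta).
\]
Finally, if $\Delta$ contained a member of $|D|$, then $(N-2\Delta).H\le-(D+K_\Sigma).H\le0$ for ample $H$, contrary to (C1).
\end{proof}

The second lemma limits what $\Delta$ can cut out at one singular point.

\begin{lemma}\label{lem:local}
Let $z$ be a singular point of type $\ks$ on a reduced curve $C$. Let $\Delta$ be a curve of multiplicity $\nu\ge1$ at $z$ which has no component in common with $C$. Set $n^*=\deg\big(X^*(C,z)\cap\Delta\big)$ and $n=\deg\big(X^*_{fix}(C,z)\cap\Delta\big)$. Then
\begin{enumerate}
\item[(a)] $n^*\le(C.\Delta)_z-\nu$ and $n\le(C.\Delta)_z-\nu+1$,
\item[(b)] $n^*\le n\le\sqrt{\nu/2}\cdot\deg\big(X(\ks)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ and $h$ be local equations of $C$ and $\Delta$.

(a) Let $p$ be a general linear combination of $f_x$ and $f_y$, and let $\big(x(t),y(t)\big)$ parametrise a branch of $\Delta$ of multiplicity $\nu'$. Along this branch $df/dt=f_x\dot x+f_y\dot y$, and therefore
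\[
\operatorname{ord}_t(p)=\min\{\operatorname{ord}_t(f_x),\operatorname{ord}_t(f_y)\}\le\operatorname{ord}_t(f)-\nu' .
\]
Summing over the branches, each counted as often as it occurs in $\Delta$, we see that $(h,p)$ has colength at most $(C.\Delta)_z-\nu$. By \eqref{eq:partials}, $(h)+I^*$ contains $(h,p)$, and $(h)+I^*_{fix}$ contains $(h)+\m p$, which has codimension at most one in $(h,p)$.

(b) Since $n^*\le n\le\deg\big(X(\ks)\big)$, only the case $\nu=1$ needs a proof. We may then take $h=y$, and it is enough to show that $n\le\frac23\deg\big(X(\ks)\big)$.

Let $q_1=z,q_2,\ldots$ be the successive infinitely near points on $\Delta$. Let $q_1,\ldots,q_s$ be those which are essential for $f$, and set $M=m_{q_1}+\cdots+m_{q_s}$. Then
\[
f(x,x^sy)=x^M\cdot\tilde f(x,y),
\]
where $\tilde f$ is the strict transform at $q_{s+1}$ and $x=0$ is the exceptional curve. As $q_{s+1}$ is not essential, $\tilde f$ or $\tilde f_y$ is a unit. So one of
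\[
f(x,0)=x^M\tilde f(x,0)\qquad\text{and}\qquad x^sf_y(x,0)=x^M\tilde f_y(x,0)
\]
has order $M$. Both $f$ and $x^sf_y$ lie in $I^*_{fix}$, and hence $n\le M$.

A point $q_j$ with $m_{q_j}\ge2$ contributes at least $\frac32m_{q_j}$ to \eqref{eq:degXs}. If $m_{q_j}=1$ for some $j\le s$, then the strict transform of $C$ is tangent to the exceptional curve at $q_j$, since $q_j$ is essential. In that case $j=s$, and the next point on the strict transform lies on two exceptional curves, so it is essential as well. These two points together contribute $2>\frac32$. Thus $I^s(f)$ has colength at least $\frac32M$, which settles the topological case.

In the analytical case, blow up points until $I^a(f)$ generates the ideal sheaf of a divisor $G$. By Bertini's Theorem, the total transform of a general $g\in I^a(f)$ is the sum of $G$ and of smooth branches which cross the exceptional locus transversally at distinct smooth points. So all essential points of $g$ have been blown up, and along each exceptional curve $g$ has the least order among the elements of $I^a(f)$. Consequently $I^a(f)\subseteq I^s(g)$. Since $g$ has the same type as $f$, the colength of $I^a(f)$ is at least that of $I^s(f)$, hence at least $\frac32M$.
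\end{proof}

The last lemma shows that very general points are in general position in the sense of Section~\ref{sec:criterion}.

\begin{lemma}\label{lem:general}
If every curve on $\Sigma$ is nef, then the $k$-tuples which are not in general position lie in a countable union of proper closed subsets of $\Sigma^k$.
\end{lemma}

\begin{proof}
The irreducible curves on $\Sigma$ fall into countably many irreducible algebraic families. Fix one of them, and let $s\ge0$ be the self-intersection of its members. The $(s+2)$-tuples of distinct points which lie on some member form a constructible subset of $\Sigma^{s+2}$. Suppose that it contains a non-empty open set. Choose a tuple in this open set, lying on a member $\Gamma$, and move its last point slightly off $\Gamma$. The new tuple lies on a member $\Gamma'\ne\Gamma$, and we get $s=\Gamma.\Gamma'\ge s+1$. This is absurd, so the subset is not dense.

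Hence, for $(z_1,\ldots,z_k)$ outside countably many proper closed subsets, every irreducible curve $\Gamma$ contains at most $\Gamma^2+1$ of the $z_i$. Let now $\Delta$ be any curve, with distinct irreducible components $\Gamma_1,\ldots,\Gamma_l$. All the numbers $\Gamma_i.\Gamma_j$ are non-negative, and at least $l-c(\Delta)$ pairs of distinct components meet. Therefore $\Delta^2\ge\sum_j\Gamma_j^2+l-c(\Delta)$, and $\Delta$ contains at most $\sum_j(\Gamma_j^2+1)\le\Delta^2+c(\Delta)$ of the points.
\end{proof}

\end{document}
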